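\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\rk}{\mathop{\mathrm{rank}}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
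\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\spf}{\mathfrak{sp}}
\newcommand{\suf}{\mathfrak{su}}
\newcommand{\sof}{\mathfrak{so}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ssf}{\mathfrak{s}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}

\title[Holonomy on 3-Sasakian manifolds]{Holonomy of all the invariant metric connections\\ on 3-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the holonomy algebra of every invariant metric connection on every 3-Sasakian homogeneous manifold of dimension at least 7. For the connections with skew-torsion, the answer is an explicit list in terms of the parameters. It shows that, apart from some flat connections on $\mathbb S^7$ and $\RR P^7$, the distinguished and the canonical connections are exactly those with the smallest holonomy. Homogeneity is not needed: the classification holds for the connections with constant coefficients on any 3-Sasakian manifold, and on any 3-$(\alpha,\delta)$-Sasaki manifold.
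\end{abstract}

\maketitle

\section{Introduction}

The Levi-Civita connection of a 3-Sasakian manifold $M^{4n+3}$ has holonomy algebra $\sof(4n+3)$, so its holonomy keeps no trace of the structure \cite{BG}. This has led to a search for better adapted metric connections, mainly among those with skew-symmetric torsion. For a 3-Sasakian homogeneous manifold $M=G/H$ with $n\ge1$, the invariant candidates were found by Draper, Ortega and Palomo \cite{DOP}. The invariant metric connections depend on 30 parameters and those with skew-torsion on 10, except for $G=\SU(n+2)$, where the numbers are 45 and 13.

Draper \cite{D} computed the holonomy of three of them by means of symplectic triple systems. Besides treating the Levi-Civita connection, she proved that the distinguished connection $\nabla^{\mathcal S}$ of \cite{DOP} and the canonical connection $\nabla^c$ of \cite{AD} have holonomy algebra $\hh\oplus\suf(2)$, where $\hh$ is the Lie algebra of $H$. She offered this small holonomy as evidence in their favour. To know whether it singles them out, one needs the holonomy of all the others. We compute it here.

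Let $\xi_u$, $u\in\RR^3$, be the Reeb vector fields, and let $J_u$ be the restrictions of the structure endomorphisms $\varphi_u$ to the horizontal distribution. A connection in the 10-parameter family is determined by
$$
\nabla_{\xi_u}\xi_v=t\,\xi_{u\times v},\qquad \nabla_X\xi_u=-Q_uX\quad(X\text{ horizontal}),
$$
where $t\in\RR$ and $Q$ is a linear map from $\RR^3$ to the span of $J_1,J_2,J_3$. This family makes sense on any 3-Sasakian manifold. For $G=\SU(n+2)$, the three extra parameters come from adding to that span a further invariant complex structure $J_0$. When $M$ is not homogeneous, $\hh\subset\spf(n)$ stands for the holonomy algebra of the auxiliary connection $\nabla^0$ of Section~\ref{se_back}. Our main result for skew-torsion (Theorem~\ref{th_skew}) reads as follows.
\begin{quote}
Let $M^{4n+3}$, $n\ge1$, be any connected 3-Sasakian manifold.
\begin{itemize}
\item If $Q=0$, the holonomy algebra is $\hh\oplus\suf(2)$ for $\nabla^{\mathcal S}$ ($t=0$) and $\nabla^c$ ($t=-2$), and $\hh\oplus\suf(2)\oplus\sof(3)$ for any other $t$.
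\item If $Q\ne0$, it is $\sof(4n+3)$ for $t\ne0$ and $\sof(4n+\rk Q)$ for $t=0$, with exactly three families of exceptions, each one parametrized by $\RR P^2$. These have holonomy $\uf(2n+1)$ (for every $n$), $\g_2$ (for $n=1$) and $0$ (for $n=1$ and constant curvature).
\end{itemize}
\end{quote}
In particular, among the non-flat connections of the family, $\nabla^{\mathcal S}$ and $\nabla^c$ are characterized by having holonomy of minimal dimension.

We deduce this from a theorem which makes no assumption of skew-torsion (Theorem~\ref{th_metric}). For all the 30 or 45 parameters, the holonomy algebra is the Lie algebra generated by $\hh$ and the Nomizu operators, with two families of exceptions in dimension 7. That Lie algebra is described in Propositions~\ref{pr_s} and~\ref{pr_a}. New holonomies appear here, such as $\suf(2n+1)$. The proofs are local and work with no extra effort on the 3-$(\alpha,\delta)$-Sasaki manifolds of \cite{AD}, so we give them in that generality. The coefficients are always constant; we make no claim about arbitrary torsion tensors.

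The earlier results closest to ours, apart from \cite{D}, mostly concern connections with parallel torsion. The canonical connection of a 3-$(\alpha,\delta)$-Sasaki manifold has holonomy contained in $\Sp(n)\Sp(1)$ \cite{AD}, and it projects to the Levi-Civita connection of a local quaternionic K\"ahler quotient \cite{ADS}. The line $Q=0$ consists of the compatible connections of \cite{AD} with constant parameter. The three exceptional families are known connections too. The first consists of the characteristic connections of the Sasakian structures \cite{FI}, whose holonomy was left aside in \cite{D}. The second comes from nearly parallel $G_2$-structures; compare the $\mathbb P^2$-families in \cite{AF,DOP}. Moroianu and Schwahn \cite{MS} have classified the Sasakian and the nearly parallel $G_2$-manifolds for which such connections have non-generic holonomy. The flat connections on $\mathbb S^7$ go back to Cartan and Schouten; see \cite{AF2,DGP}. What is new here is the holonomy of the remaining connections, whose torsion is in general not parallel, and hence the completeness of the list.

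The principle that the Nomizu operators generate the holonomy algebra is due to Kostant \cite{K} for the Levi-Civita connection of a compact homogeneous space. Agricola and Friedrich \cite{AF} proved it for constant torsion forms on $\RR^n$, and the algebras generated by a 3-form are studied in \cite{OR}. For connections with torsion the principle can fail, as the flat connections on $\mathbb S^7$ show, and our Nomizu maps are in general not 3-forms. The use of the $\mathbb Z_2$-grading of $\sof(4n+3)$ is borrowed from \cite{D}.

Section~\ref{se_back} introduces the connections. Section~\ref{se_alg} is purely algebraic and describes the Lie algebra generated by their Nomizu operators. Section~\ref{se_hol} compares this algebra with the holonomy algebra, specializes the result to skew-torsion, and ends with a table.

\section{Background on 3-Sasakian manifolds and their connections}\label{se_back}

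An almost 3-contact metric manifold $(M^{4n+3},g,\xi_r,\eta_r,\varphi_r)$ has an orthogonal splitting $TM=\Ve\oplus\Ho$, where $\Ve$ is spanned by the orthonormal fields $\xi_1,\xi_2,\xi_3$, dual to $\eta_1,\eta_2,\eta_3$. We extend the subscripts linearly to $u\in\RR^3$, whose standard basis is $e_1,e_2,e_3$, and we identify $u$ with $\xi_u$. The endomorphisms $\varphi_u$ are skew-symmetric, $\varphi_u\xi_v=\xi_{u\times v}$, and $J_u=\varphi_u\vert_\Ho$ satisfies $J_uJ_v=J_{u\times v}-\langle u,v\rangle\id$. Put $\Phi_r(X,Y)=g(X,\varphi_rY)$. Endomorphisms of $\Ve$ or of $\Ho$ are extended by zero to $TM$.

\begin{definition}[\cite{AD}]
Let $\alpha\neq0$ and $\delta$ be real numbers. The manifold is \emph{3-$(\alpha,\delta)$-Sasaki} if $d\eta_i=2\alpha\Phi_i+2(\alpha-\delta)\eta_j\wedge\eta_k$ for every even permutation $(i,j,k)$ of $(1,2,3)$.
\end{definition}

From now on, $M$ is a connected 3-$(\alpha,\delta)$-Sasaki manifold with $n\ge1$, and
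$$\kappa:=2\alpha-\delta.$$
The 3-Sasakian manifolds are the case $\alpha=\delta=\kappa=1$.

By \cite{AD} (see also \cite[\S1.2]{ADS}), $M$ has a \emph{canonical connection} $\nabla^c=\nabla^g+\frac12T^c$. It is metric, with torsion form
$$
T^c=2\alpha\textstyle\sum_r\eta_r\wedge\Phi_r\vert_\Ho+2(\delta-4\alpha)\,\eta_1\wedge\eta_2\wedge\eta_3,
$$
and it satisfies $\nabla^c_Z\varphi_i=-2\kappa(\eta_k(Z)\varphi_j-\eta_j(Z)\varphi_k)$, as well as the same equation with $\xi$ in place of $\varphi$. Define $\Lambda^c_X=0$ for $X\in\Ho$ and $\Lambda^c_{\xi_u}=-2\kappa(u\times\cdot)-\kappa J_u$. Then
$$\nabla^0:=\nabla^c-\Lambda^c$$
parallelizes $g$ and all the $\xi_u$ and $\varphi_u$. Its torsion is $-[\,,\,]_\mm$, where, for $X,Y\in\Ho$,
\begin{equation}\label{eq_bracket}
\begin{gathered}
{[\xi_u,\xi_v]}_\mm=2\delta\,\xi_{u\times v},\qquad [\xi_u,X]_\mm=\delta J_uX,\\
[X,Y]_\mm=2\alpha\textstyle\sum_rg(J_rX,Y)\xi_r.
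\end{gathered}
\end{equation}
We write $\mm=\Ve\oplus\Ho$ for a tangent space, $\suf(2)$ for the span of the $J_u$, and $\spf(n)$ for its centralizer in $\sof(\Ho)$. We put
$$\hh:=\hol(\nabla^0)\subset\spf(n).$$

If $M=G/H$ is 3-Sasakian homogeneous, Eq.~\eqref{eq_bracket} is the $\mm$-component of the bracket for the reductive decomposition used in \cite{DOP,D}. A metric connection is determined by its torsion, so $\nabla^0$ is the invariant connection with zero Nomizu map. Since $\g$ is simple, $\hh$ is the whole isotropy algebra.

An \emph{$\Ho$-homothety} multiplies $g\vert_\Ho$ by $a>0$ and divides the Reeb fields by $b\ne0$, keeping them orthonormal. It changes $(\alpha,\delta)$ into $(\alpha b/a,\delta/b)$ and, by Eq.~\eqref{eq_bracket}, does not change $\nabla^0$.

We treat two settings simultaneously.
\begin{itemize}
\item In the \emph{general setting}, $M$ is arbitrary, $\DD\cong\HH$ is the associative algebra generated by the $J_u$, and $\cf=\spf(n)$.
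\item In the \emph{special setting}, $M=\SU(n+2)/S(\UU(n)\times\UU(1))$, with its homogeneous 3-Sasakian structure or an $\Ho$-homothetic one. Here $\Ho=\CC^2\otimes_\CC\CC^n$ as a module for $\suf(2)\oplus\hh$, with $\hh=\uf(n)$. Multiplication by $\mathbf i$ defines a $\nabla^0$-parallel complex structure $J_0\in\hh$. We put $\DD=\HH\oplus\HH J_0$ and $\cf=\uf(n)$.
\end{itemize}
In both settings $\hh\subset\cf$ and $\DD=\End_\cf(\Ho)$. We may identify $\Ho=\HH\otimes_\RR\RR^n$ so that $J_u$ is left multiplication by $u\in\RR^3=\mathrm{Im}\,\HH$ and $J_0$ is right multiplication by $\mathbf i$. Thus $\DD$ acts on the first factor only.

The connection $\nabla^0$ preserves a reduction to the connected group $\Sp(n)$ or $\UU(n)$ with Lie algebra $\cf$. Hence $\cf$-invariant tensors on $\mm$, and $\cf$-invariant spaces of tensors, define $\nabla^0$-parallel fields and subbundles. We denote them by the same letters.

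An endomorphism of $\mm$ is \emph{even} if it preserves $\Ve$ and $\Ho$, and \emph{odd} if it interchanges them. The algebra $\cf$ contains an element $w$ with $w^2=-\id_\Ho$, and for any such element
\begin{equation}\label{eq_inv}
\exp(\pi w)=\id_\Ve-\id_\Ho .
\end{equation}

\begin{definition}
A connection is \emph{admissible} if it has the form $\nabla=\nabla^0+\Lambda$ for a $\cf$-equivariant linear map $\Lambda\colon\mm\to\sof(\mm)$. The $\Lambda_Z$ are its \emph{Nomizu operators}.
\end{definition}

By Eq.~\eqref{eq_inv}, $\Lambda(\Ve)$ is even and $\Lambda(\Ho)$ is odd. As $\End_\cf(\Ho)=\DD$, the equivariant maps are exactly those given by
\begin{equation}\label{eq_Lambda}
\Lambda_{\xi_u}=\lambda_u+\mu_u,\qquad \Lambda_X\xi_u=-Q_uX,\qquad \Lambda_XY=\textstyle\sum_rg(Q_rX,Y)\xi_r,
\end{equation}
for $X,Y\in\Ho$, where
$$\lambda\colon\RR^3\to\sof(\Ve),\qquad\mu\colon\RR^3\to\DD\cap\sof(\Ho),\qquad Q\colon\RR^3\to\DD$$
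are arbitrary linear maps. This gives $9+9+12=30$ parameters in the general setting and $9+12+24=45$ in the special one. On a 3-Sasakian homogeneous manifold these connections are invariant. By the count of \cite{DOP} recalled in the Introduction, \emph{they are all the invariant metric connections}, provided that we use the special setting for $G=\SU(n+2)$.

\begin{example}
The Levi-Civita connection has $\Lambda^g=\Lambda^c-\frac12T^c$, that is, $\lambda_u=\delta(u\times\cdot)$, $\mu_u=(\delta-\alpha)J_u$ and $Q_u=\alpha J_u$.
\end{example}

\begin{example}
An admissible connection has skew-torsion if and only if $(\Lambda-\Lambda^g)_ZZ=0$ for all $Z\in\mm$. This means that, for some $t\in\RR$,
\begin{equation}\label{eq_skew}
\lambda_u=t(u\times\cdot),\qquad Q_u^T=-Q_u,\qquad \mu_u=Q_u-\kappa J_u .
\end{equation}
We denote this connection by $\nabla^{t,Q}$. Thus $\nabla^c=\nabla^{-2\kappa,0}$, and the distinguished connection, which parallelizes the Reeb fields, is $\nabla^{\mathcal S}=\nabla^{0,0}$. For a unit vector $e$, the choice $t=0$, $Q_u=\kappa J_{u-\langle e,u\rangle e}$ gives Nomizu operators which kill $\xi_e$ and commute with $\varphi_e$. This is the characteristic connection of $(\xi_e,\eta_e,\varphi_e)$. In terms of the parameters $a,b_{rs}$ of \cite{D}, we have $t=1+a-\sum_rb_{rr}$ and $Q_r=J_r-\sum_sb_{rs}J_s$.
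\end{example}

\section{The Lie algebra generated by the Nomizu operators}\label{se_alg}

Fix an admissible connection. Let $\lf$ and $\kf$ be the Lie algebras generated by $\Lambda(\mm)$ and by $\Lambda(\Ve)$, respectively. Since $\cf$ normalizes $\lf$,
$$\af:=\hh+\lf$$
is a Lie algebra. The algebra $\lf$ is $\mathbb Z_2$-graded. If $\pp$ is its odd part, then $\ssf:=\pp+[\pp,\pp]$ is an ideal of $\cf+\lf$, and $\af=\hh+\kf+\ssf$. The algebra $\kf$ lies in $\sof(3)\oplus\uf(2)$ and is read off from $\lambda$ and $\mu$, so the point is to find $\ssf$.

Decompose $\mm$ as an orthogonal sum of irreducible $(\cf+\ssf)$-modules. By Eq.~\eqref{eq_inv}, each summand $W$ is the sum of $W_\Ve=W\cap\Ve$ and $W_\Ho=W\cap\Ho$. We call $W$ \emph{mixed} if both are nonzero. The algebra $\ssf$ kills the other summands, so there is a mixed summand whenever $Q\ne0$. In the general setting it contains $\Ho$ and is unique. In the special setting, $\dim W_\Ho$ is $2n$ or $4n$, and there are at most two mixed summands.

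Let $\Uc\subset\Ve$ be the smallest subspace which contains $(\ker Q)^\perp$ and is stable under all the $\lambda_u$. Its orthogonal complement in $\Ve$ is $\lf$-invariant, hence killed by $\pp$. Conversely, the vertical vectors killed by $\pp$ form a $\lambda$-stable subspace of $\ker Q$. Therefore
\begin{equation}\label{eq_U}
\Uc=\textstyle\bigoplus_{W\text{ mixed}}W_\Ve.
\end{equation}

\begin{proposition}\label{pr_s}
If $W$ is a mixed summand, then $\ssf\vert_W$ is one of the following:
\begin{enumerate}
\item $\sof(W)$;
\item $\suf(W,I)$, where $\dim W_\Ve=2$ and $I$ is an orthogonal complex structure on $W$ commuting with $\cf$;
\item $\g_2$, where $n=1$ and $W=\mm$.
\end{enumerate}
If there are two mixed summands, one of them, say $W_1$, has dimension $2n+1$. Then $\ssf$ is either $\sof(W_1)\oplus\ssf\vert_{W_2}$ or the graph of an epimorphism $\ssf\vert_{W_2}\to\sof(W_1)$.
\end{proposition}

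\begin{proof}
Assume first $n\ge2$. Identify an odd element of $\sof(\mm)$ with its restriction $A\in\Hom(\Ve,\Ho)$. Then $[x,A]=xA$ for $x\in\cf$, and
\begin{equation}\label{eq_triple}
[[A,B],C]=BA^TC-AB^TC+CA^TB-CB^TA.
\end{equation}
Let $\mathcal C\subset\End(\Ho)$ be the associative algebra generated by $\cf$, so that $\mathcal C\pp\subset\pp$. By the double commutant theorem $\mathcal C$ is the commutant of $\DD$, so it contains $\id\otimes\End(\RR^n)$. Hence $\pp=L\otimes\RR^n$ for a subspace $L\subset\Hom(\Ve,\HH)$.

Take orthonormal $f_1,f_2\in\RR^n$ and $a,b,c\in L$. For $A=a\otimes f_1$, $B=b\otimes f_2$ and $C=c\otimes f_1$, the right side of Eq.~\eqref{eq_triple} is $ba^Tc\otimes f_2$. So $LL^TL\subset L$, and then $\pp\pp^T\pp\subset\pp$. Here and below, products of spaces denote linear spans. It follows that the space of block matrices
$$
\begin{pmatrix}\pp^T\pp&\pp^T\\ \pp&\mathcal C+\pp\pp^T\end{pmatrix}\subset\End(\Ve\oplus\Ho)
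$$
is closed under products. It therefore contains the associative algebra $\mathcal A$ generated by $\cf+\ssf$.

By the density theorem, $\mathcal A\vert_W=\End_\FF(W)$, where $\FF$ is the commutant of $\cf+\ssf$ on $W$. This is a division algebra closed under transposition. It preserves $W_\Ve$, whose dimension is $1$, $2$ or $3$. So either $\FF=\RR$, or $\FF=\RR\oplus\RR I$ with $I$ as in (2). Comparing the lower left blocks gives $\pp\vert_W=\Hom_\FF(W_\Ve,W_\Ho)$, and this space generates $\sof(W)$ or $\suf(W,I)$, respectively.

Assume now $n=1$. Then $\bb=(\cf+\ssf)\vert_W$ is an irreducible subalgebra of $\sof(W)$, with $3\le\dim W\le7$. By the standard list of low-dimensional representations of compact Lie algebras, the proper irreducible subalgebras are:
\begin{itemize}
\item $\suf(m)$ and $\uf(m)$ on $\CC^m$, for $m=2,3$;
\item $\g_2$ on $\RR^7$;
\item $\sof(3)$ on $\RR^5$ or on $\RR^7$;
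\item $\sof(3)\oplus\uf(1)$ on $\CC^3$.
\end{itemize}
Every nonzero element of $\cf$ is a multiple of some $w$ with $w^2=-\id_\Ho$. Such a $w$ has just three distinct eigenvalues on $W$, which excludes the third item. In the fourth, the three eigenvalues of $w$ on $\CC^3$ are $0,\pm\mathbf i,\pm\mathbf i$ and form an arithmetic progression, so their sum is zero. Then $\cf\vert_W\subset\sof(3)$. As $\pp=[w,\pp]$, we would get $\bb\subset\sof(3)$, a contradiction.

In the remaining cases, note that $\ssf\vert_W$ is the ideal of $\bb$ generated by its odd part. This is $\sof(W)$, $\suf(W,I)$ or $\g_2$. In the unitary case $I$ commutes with $\cf$, so it preserves $W_\Ve$, which forces $\dim W_\Ve=2$.

Finally, if there are two mixed summands, both horizontal parts have dimension $2n$ and one of the vertical parts is a line. The intersection of $\ssf$ with $\sof(W_1)$ is an ideal of this simple algebra, which gives the last assertion.
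\end{proof}

We need to know which copies of $\g_2$ can appear.

\begin{lemma}\label{le_g2}
Let $n=1$. The subalgebras of $\sof(\mm)$ of type $\g_2$ which meet $\spf(1)$ nontrivially are exactly
$$
\g_2^\rho=\spf(1)\oplus\{2(u\times\cdot)+J_{\rho u}:u\in\RR^3\}\oplus\{A\text{ odd}:\textstyle\sum_rJ_{\rho e_r}A\xi_r=0\},
$$
for $\rho\in\SO(3)$.
\end{lemma}

\begin{proof}
The corresponding group $G_2$ contains the involution \eqref{eq_inv}. The centralizer of an involution in $G_2$ is the stabilizer $\SO(4)$ of an associative 3-plane \cite[\S IV.1]{HL}. It acts as the full rotation group on each of the two eigenspaces. So the even part of our algebra is the graph of an epimorphism $\sof(\Ho)=\spf(1)\oplus\suf(2)\to\sof(\Ve)$. By hypothesis its kernel is $\spf(1)$, so the even part is as stated for some $\rho$.

The odd part is an 8-dimensional submodule of $\Hom(\Ve,\Ho)$, which is the sum of two irreducible modules of dimensions 4 and 8. Hence it is the kernel of the equivariant surjection $A\mapsto\sum_rJ_{\rho e_r}A\xi_r$ onto $\Ho$. Conversely, a suitable $\mathrm O(7)$-conjugate of the standard $\g_2$ contains $\spf(1)$, and conjugating further by $\SO(\Ve)$ gives every $\rho$.
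\end{proof}

\begin{proposition}\label{pr_a}
If $Q=0$, then $\af=\hh\oplus\kf$. In the general setting, if $Q\neq0$ and $W=\Uc\oplus\Ho$, then $\af$ is as follows.
\begin{enumerate}
\item If $\dim\Uc=1$, it is $\sof(4n+1)$ when $\lambda=0$, and $\sof(4n+1)\oplus\sof(2)$ otherwise.
\item If $\dim\Uc=2$, it is $\sof(4n+2)$, unless some orthogonal complex structure on $W$ commutes with $\spf(n)$ and $\Lambda(\mm)$. In that case it is $\suf(2n+1)$ when all the $\Lambda_{\xi_u}$ have zero complex trace, and $\uf(2n+1)$ otherwise.
\item If $\dim\Uc=3$, it is $\sof(4n+3)$, unless $n=1$ and $\Lambda(\mm)\subset\g_2^\rho$ for some $\rho$. In that case it is $\g_2^\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Q=0$, then $\ssf=0$ and $\kf$ commutes with $\hh$. In the general setting $\hh\cap\kf=0$. In the special one the same holds after discarding the $J_0$-component of $\mu$, which lies in $\hh$, and this is how $\kf$ is to be understood in the direct sum.

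If $Q\ne0$ in the general setting, $W$ is the only mixed summand by Eq.~\eqref{eq_U}, so $\ssf$ is $\sof(W)$, $\suf(W,I)$ or $\g_2$. Its normalizer in $\sof(\mm)$ is $\sof(W)\oplus\sof(W^\perp)$, $\uf(W,I)$ or $\g_2$, respectively, and contains $\cf+\lf$. In particular the simple algebra $\spf(n)$ lies in $\ssf$, so $\af=\ssf+\kf$. The result follows, using Lemma~\ref{le_g2} for (3).
\end{proof}

\section{Curvatures and holonomies}\label{se_hol}

We identify $\bigwedge^2\mm$ with $\sof(\mm)$ by $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$, and regard curvature tensors as endomorphisms of $\sof(\mm)$. Orthogonal complements in $\sof(\mm)$ refer to the trace form. By the Ambrose--Singer Theorem \cite{AS}, the holonomy algebras of a metric connection $\nabla$ at the different points form the smallest $\nabla$-parallel subbundle $\hol(\nabla)\subset\sof(TM)$ containing the values of the curvature.

\subsection{The metric connections}

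Let $\nabla=\nabla^0+\Lambda$ be admissible. Since $\nabla^0\Lambda=0$, its curvature is
$$
R=R^0+S,\qquad S(Z\wedge Z')=[\Lambda_Z,\Lambda_{Z'}]-\Lambda_{[Z,Z']_\mm},
$$
where $R^0$ is the curvature of $\nabla^0$. Let $\Gamma\colon\sof(\Ho)\to\sof(\mm)$ be the linear map with $\Gamma(X\wedge Y)=[\Lambda_X,\Lambda_Y]$. From Eqs.~\eqref{eq_bracket} and \eqref{eq_Lambda} we get
\begin{gather}
\Gamma(A)\vert_\Ho=\textstyle\sum_sQ_sAQ_s^T,\qquad \Gamma(A)\xi_v=\sum_s\tr(Q_v^TQ_sA)\,\xi_s,\label{eq_Gamma}\\
S(J_u)=\Gamma(J_u)-4n\alpha\,\Lambda_{\xi_u},\label{eq_SJ}\\
S(\xi_u\wedge X)\xi_v=-(\mu_uQ_v-Q_{\lambda_uv}-\delta\,Q_vJ_u)X.\label{eq_Smixed}
\end{gather}
For Eq.~\eqref{eq_SJ}, write $J_u=\frac12\sum_aE_a\wedge J_uE_a$ with $\{E_a\}$ an orthonormal basis of $\Ho$.

The tensor $R^0$ need not be parallel, but it affects only a small part of $R$.

\begin{lemma}\label{le_R0}
$R^0$ takes values in $\spf(n)$ and vanishes on $\spf(n)^\perp$.
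\end{lemma}

\begin{proof}
The first claim holds because $\hh\subset\spf(n)$. Let $E=\CC^{2n}$ be the natural $\spf(n)$-module. The complexification of $\spf(n)^\perp$ is a sum of copies of $\CC$, $E$ and $\bigwedge^2E$, so it does not contain the adjoint module $\mathrm{Sym}^2E$. Hence the $\spf(n)$-equivariant map $S^g=R^g-R^0$ preserves both $\spf(n)$ and $\spf(n)^\perp$. Then $R^g$ preserves $\spf(n)$ and, being self-adjoint, also $\spf(n)^\perp$. So $R^0(\spf(n)^\perp)\subset\spf(n)^\perp\cap\spf(n)=0$.
\end{proof}

\begin{lemma}\label{le_ideal}
Let $\nf$ be the ideal of $\lf$ generated by $S(\spf(n)^\perp)$. Then
$$\nf\subset\hol(\nabla)\subset\af.$$
If $\Lambda(\Ho)\subset\hol(\nabla)$ at every point, then $\hol(\nabla)=\af$.
\end{lemma}

\begin{proof}
The subbundle $\af$ is $\nabla^0$-parallel and normalized by $\Lambda(\mm)$, so it is $\nabla$-parallel. It contains the values of $R$, and hence $\hol(\nabla)$.

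Let $F\subset\sof(\mm)$ be a $\cf$-invariant subspace contained in $\hol(\nabla)$ at every point. For a section $A$ of $F$, the commutator $[\Lambda_Z,A]=\nabla_ZA-\nabla^0_ZA$ lies in $\hol(\nabla)$. So $F+[\Lambda(\mm),F]$ has the same two properties as $F$. By Lemma~\ref{le_R0}, we can start with $F=S(\spf(n)^\perp)=R(\spf(n)^\perp)$. Iterating gives $\nf\subset\hol(\nabla)$.

If $\Lambda(\Ho)\subset\hol(\nabla)$, then Eq.~\eqref{eq_SJ} gives $\Lambda(\Ve)\subset\hol(\nabla)$, because $J_u\perp\spf(n)$ and $\alpha\ne0$. So $\lf\subset\hol(\nabla)$. Therefore $\hol(\nabla)$ is parallel for $\nabla^0=\nabla-\Lambda$ and contains the values of $R^0=R-S$. Hence it contains $\hh$ too.
\end{proof}

For $n=1$, put $\mathcal W=R^0+4\alpha\delta\,\mathrm{pr}$, where $\mathrm{pr}$ is the orthogonal projection onto $\spf(1)$. We say that $M$ is \emph{round} if $n=1$, $\alpha\delta>0$ and $\mathcal W\equiv0$. This means that $M$ is $\Ho$-homothetic to a 7-dimensional 3-Sasakian manifold of constant curvature. Indeed, the condition is invariant under $\Ho$-homotheties, so let $\alpha=\delta=1$. Then $S^g=3\,\id$ on $\spf(1)$ by Eq.~\eqref{eq_Gamma}. The map $S^g$ is the same for all 3-Sasakian manifolds, so Lemma~\ref{le_R0} applied to $\mathbb S^7$, where $R^g=-\id$, gives $S^g=-\id$ on $\spf(1)^\perp$. Thus $\mathcal W=R^g+\id$.

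\begin{theorem}\label{th_metric}
Every admissible connection satisfies
$$\hol(\nabla)=\af,$$
with the following exceptions, both for $n=1$.
\begin{enumerate}
\item[(i)] In the general setting: $M$ is round and, for some unit elements $e\in\RR^3$ and $q\in\HH$,
$$Q_u=2\sqrt{\alpha\delta}\,\langle e,u\rangle\, q,\qquad \mu_u=\delta\,qu\bar q,\qquad\lambda_ue=0.$$
Then $\hol(\nabla)=0$ if $\lambda=0$, and $\hol(\nabla)=\sof(2)$ otherwise.
\item[(ii)] In the special setting: there is a nonzero homomorphism $\sigma\colon\suf(3)\to\sof(\mm)$ such that $\tilde\Lambda-\sigma$ takes values in the centralizer of the image of $\sigma$. Here $\tilde\Lambda$ extends $\Lambda$ to $\suf(3)=\hh\oplus\mm$ by the isotropy representation. Then $\af=\uf(3)$ and $\hol(\nabla)$ is its center.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lf'$ be the orthogonal complement of $\nf$ in $\lf$. It is an ideal, and the projection $\lf\to\lf'$ is a $\cf$-equivariant homomorphism. Composing $\Lambda$ with it gives an equivariant map $\Lambda'$, with data $\lambda',\mu',Q'$ as in Eq.~\eqref{eq_Lambda}. Its tensor $S'$ is the projection of $S$, so
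\begin{equation}\label{eq_flat}
S'(\spf(n)^\perp)=0.
\end{equation}
If $Q'=0$, then $\Lambda(\Ho)\subset\nf$, and $\hol(\nabla)=\af$ by Lemma~\ref{le_ideal}.
\smallskip

\emph{Case $n\ge2$.} We show that $Q'=0$. Take orthonormal $f_1,f_2\in\RR^n$, and for a unit quaternion $a$ put $A_a=(a\otimes f_1)\wedge(a\otimes f_2)$. Left multiplication by $a$ is an isometry of $\Ho$ which commutes with $\spf(n)$ and carries $A_1$ to $A_a$. Hence $A_a-A_1\perp\spf(n)$. Also $[a\otimes f_1,a\otimes f_2]_\mm=0$. By Eqs.~\eqref{eq_Gamma} and \eqref{eq_flat},
$$
S'(A_a)\vert_\Ho=\textstyle\sum_s(Q'_sa\otimes f_1)\wedge(Q'_sa\otimes f_2)
$$
does not depend on $a$. Fix $b\in\HH$, apply this operator to $b\otimes f_1$, and take the inner product with $b\otimes f_2$. We find that $\sum_{s=1}^3\langle Q'_sa,b\rangle^2$ does not depend on $a$. Three linear forms on $\HH$ have a common zero on the unit sphere, so this sum vanishes identically. As $b$ is arbitrary, $Q'=0$.
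\smallskip

\emph{Case $n=1$, general setting.} Suppose that $Q'\ne0$, and let $Q'_v$ be left multiplication by $q_v\in\HH$. By Eqs.~\eqref{eq_Gamma}, \eqref{eq_SJ} and \eqref{eq_flat},
\begin{equation}\label{eq_lm}
4\alpha\,\mu'_u=\textstyle\sum_sq_su\bar q_s,\qquad \alpha\,\lambda'_uv=\sum_s\re(\bar q_vq_su)\,e_s.
\end{equation}
Substituting in Eq.~\eqref{eq_Smixed}, whose left side vanishes for $\Lambda'$, we obtain
\begin{equation}\label{eq_cubic}
\textstyle\sum_sq_su\bar q_sq_v-4\sum_s\re(\bar q_vq_su)\,q_s=4\alpha\delta\,q_vu\qquad(u\in\mathrm{Im}\,\HH,\ v\in\RR^3).
\end{equation}
This system is invariant under orthogonal changes of the variable $v$. It is also invariant under $q_v\mapsto aq_vb$ for unit quaternions $a,b$, as one sees by replacing $u$ with $\bar bub$. By the singular value decomposition, we may solve it assuming $(q_1,q_2,q_3)=(x,y\mathbf i,z\mathbf j)$, with $x,y,z$ real and $x\ne0$. For $v=e_1$ and $u=\mathbf i,\mathbf j,\mathbf k$, Eq.~\eqref{eq_cubic} gives
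$$
x^2+5y^2-z^2=x^2-y^2+5z^2=x^2-y^2-z^2=4\alpha\delta.
$$
So $y=z=0$ and $x^2=4\alpha\delta>0$. Undoing the normalization and using Eq.~\eqref{eq_lm}, we get
\begin{equation}\label{eq_sol}
Q'_u=2\sqrt{\alpha\delta}\,\langle e,u\rangle\,q,\qquad\mu'_u=\delta\,qu\bar q,\qquad\lambda'=0,
\end{equation}
with $|e|=|q|=1$.

Now $\Lambda'(\Ho)=\xi_e\wedge\Ho$, so $\lf'=\sof(\RR\xi_e\oplus\Ho)=\sof(5)$. The ideal $\nf$ centralizes $\lf'$, so it lies in $\sof(e^\perp)=\sof(2)$. Hence $\lambda,\mu,Q$ have the form given in (i), and $\nf$ is spanned by the $\lambda_u$. Conversely, the data \eqref{eq_sol} satisfy Eq.~\eqref{eq_flat}, by Eqs.~\eqref{eq_Gamma}--\eqref{eq_Smixed} and the identity $[\mu'_u,\mu'_v]=2\delta\mu'_{u\times v}$. So any $\lambda,\mu,Q$ of the form given in (i) do have $\nf\subset\sof(2)$ and $Q'\ne0$.

It remains to find the holonomy for these data. By Eq.~\eqref{eq_Gamma}, $S'=4\alpha\delta\,\mathrm{pr}$, so $R\equiv\mathcal W$ modulo $\nf$. If $M$ is round, $R$ takes values in the $\nabla$-parallel subbundle $\nf$, and $\hol(\nabla)=\nf$.

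If $M$ is not round, $\hol(\nabla)$ contains the values of $\mathcal W$. So on some open set it has a smooth section $w\in\spf(1)$ with $w^2=-\id_\Ho$. There $\hol(\nabla)$ is $\mathbb Z_2$-graded, by Eq.~\eqref{eq_inv}. For $X\in\Ho$ it contains $\nabla_Xw=\nabla^0_Xw-\Lambda_{wX}$, and hence the odd part $\Lambda_{wX}$. Thus it contains $\nf+\sof(5)=\af$.
\smallskip

\emph{Case $n=1$, special setting.} Here $\nabla$ is invariant, and $\hol(\nabla)$ is normalized by $\tilde\Lambda(\suf(3))$ \cite[Ch.~X, \S4]{KN}. So it is an ideal of $\af$. The expression $[\tilde\Lambda_Z,\tilde\Lambda_{Z'}]-\tilde\Lambda_{[Z,Z']}$ is the curvature for $Z,Z'\in\mm$, and vanishes for $Z\in\hh$. Hence $\tilde\Lambda$ induces an epimorphism $\suf(3)\to\af/\hol(\nabla)$. If $\hol(\nabla)\ne\af$, projecting $\tilde\Lambda$ onto the complementary ideal gives $\sigma$ as in (ii).

Conversely, suppose that such a $\sigma$ exists. It is the representation $\CC^3\oplus\RR$, whose centralizer in $\sof(7)$ is $\uf(1)$. Then $\af\subset\uf(3)$ and the curvature takes values in the center, so $\hol(\nabla)\subset\uf(1)$ and $\af/\hol(\nabla)\cong\suf(3)$. The curvature is not zero. Otherwise $\tilde\Lambda$ would be the representation $\CC^3\oplus\RR$, in which the generator $\mathrm{diag}(\mathbf i,\mathbf i,-2\mathbf i)$ of $\hh$ has a one-dimensional kernel, whereas its kernel on $\mm$ is $\Ve$. So $\hol(\nabla)=\uf(1)$ and $\af=\uf(3)$.
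\end{proof}

\begin{remark}
Case (ii) does occur. Identify $\mm$ isometrically with $\CC^3\oplus\RR$ so that the above generator of $\hh$ acts as $\mathrm{diag}(3\mathbf i,3\mathbf i,0)$, and let $\Lambda$ be the restriction to $\mm$ of the standard representation.

Likewise, each algebra in Proposition~\ref{pr_a}(1)--(3) is a holonomy algebra on every $M$ of the relevant dimension. The orthogonal ones are obtained from $Q_u=\langle e_1,u\rangle\id$, $\mu=0$ and a suitable $\lambda$. With $\lambda=\mu=0$, the triple $(Q_1,Q_2,Q_3)=(0,J_2,J_3)$ gives $\suf(2n+1)$, and $(-2J_1,J_2,J_3)$ gives $\g_2$ for $n=1$. The first triple with $\mu_u=\langle e_1,u\rangle J_1$ gives $\uf(2n+1)$.
\end{remark}

\begin{remark}
On a 3-Sasakian homogeneous manifold, the theorem covers the invariant connections compatible with \emph{any} invariant Riemannian metric $g'$. Indeed, $g'=g(F\cdot,F\cdot)$ for an invariant endomorphism field $F$. If $\nabla$ is invariant and $\nabla g'=0$, then $F\circ\nabla\circ F^{-1}$ is admissible, and the two holonomy algebras are conjugate.
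\end{remark}

\subsection{The connections with skew-torsion}

\begin{theorem}\label{th_skew}
The holonomy algebra of $\nabla^{t,Q}$ is as follows.

{\rm(a)} If $Q=0$, it is $\hh$ when $t=\kappa=0$. It is $\hh\oplus\suf(2)\oplus\sof(3)$ when $t\kappa(t+2\kappa)\neq0$. Otherwise it is isomorphic to $\hh\oplus\suf(2)$.

{\rm(b)} If $Q\ne0$, it is
$$
\sof(4n+3)\ \text{ for }t\ne0,\qquad\quad \sof(4n+\rk Q)\ \text{ for }t=0,
$$
with exactly the following exceptions, where $e\in\RR^3$ is a unit vector.
\begin{enumerate}
\item If $t=0$ and $Q_u=\kappa J_{u-\langle e,u\rangle e}$, it is $\uf(2n+1)$.
\item If $n=1$, $t=\frac23\kappa$ and $Q_u=\frac23\kappa J_{u+\langle e,u\rangle e}$, it is $\g_2$.
\item If $M$ is round, $\alpha=\delta$, $t=0$ and $Q_u=2\kappa\langle e,u\rangle J_e$, it is $0$.
\item In the special setting with $\kappa=0$, suppose that $\Ho=\Ho_1\oplus\Ho_2$ is an orthogonal sum of irreducible $\hh$-modules and $Q_u\vert_{\Ho_j}=\langle p_j,u\rangle J_0$, where $p_1\ne0$, $p_1\perp p_2$ and $tp_2=0$. Then it is $\sof(2n+1)\oplus\sof(2n+1)$ if $p_2\ne0$, $\sof(2n+3)\oplus\uf(n)$ if $t\ne0$, and $\sof(2n+1)\oplus\uf(n)$ otherwise.
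\end{enumerate}
Case {\rm(4)} does not arise for a 3-Sasakian metric.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{le_ideal}, the holonomy algebra is $\hh\oplus\kf$. The algebra $\kf$ is generated by the operators $t(u\times\cdot)-\kappa J_u$, whose brackets are the operators $t^2(u\times\cdot)+2\kappa^2J_u$. The determinant of the four coefficients is $t\kappa(t+2\kappa)$. If it is nonzero, $\kf=\sof(3)\oplus\suf(2)$. If it is zero, $\kf=\Lambda(\Ve)$, which is isomorphic to $\suf(2)$ unless $t=\kappa=0$.

(b) We first compute $\af$. Note that $\Uc=\Ve$ if $t\ne0$, and $\Uc=(\ker Q)^\perp$ if $t=0$. Let $W$ be a mixed summand.
\smallskip

\emph{Step 1: if $\Ho\not\subset W$, we are in case} (4). The setting must be special. We claim that $W_\Ve$ is $\lambda$-stable, which is clear for $t=0$. If $t\ne0$ and there were two mixed summands, their dimensions would be $2n+1$ and $2n+2$, by Eq.~\eqref{eq_U}. By Proposition~\ref{pr_s} they would be the isotypic components of $\mm$ for the ideal $\ssf$, hence $\lf$-invariant. This is impossible, since $\lambda$ acts irreducibly on $\Ve$. So $W_\Ve=\Ve$ when $t\ne0$, and the claim holds.

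By Proposition~\ref{pr_s}, $\Ho_1:=W_\Ho$ equals $\pp W_\Ve$. For $A\in\pp$ and $v\in W_\Ve$ we have $\mu_uAv=[\Lambda_{\xi_u},A]v+A\lambda_uv$, so $\Ho_1$ is $\mu$-stable. Thus $W$ and $W^\perp$ are $\lf$-invariant. Put $\Ho_2=W^\perp\cap\Ho$. The image of $Q_v$ is $\Lambda(\Ho)\xi_v$, so it lies in $\Ho_1$ for $v\in W_\Ve$ and in $\Ho_2$ for $v\perp W_\Ve$. Being skew-symmetric, $Q_v$ kills $\Ho_2$ in the first case and $\Ho_1$ in the second.

Hence every $\kappa J_v=Q_v-\mu_v$ preserves $\Ho_1$. As $\Ho$ is irreducible under $\suf(2)\oplus\hh$, this forces $\kappa=0$. By Schur's Lemma, $Q_u\vert_{\Ho_j}=\langle p_j,u\rangle J_0$ with $p_1\in W_\Ve$ and $p_2\perp W_\Ve$. Up to exchanging the indices, this is (4).

Conversely, in case (4) we have $\Lambda(\Ho)=\xi_{p_1}\wedge\Ho_1+\xi_{p_2}\wedge\Ho_2$. If $p_2\neq0$, this generates the sum of the algebras $\sof(\RR\xi_{p_j}\oplus\Ho_j)$, which contains $\hh$ and $\kf$. If $p_2=0$, then $\lf=\sof(\Uc\oplus\Ho_1)$ and $\af=\lf\oplus\hh\vert_{\Ho_2}$. These are the stated algebras.

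From now on $W=\Uc\oplus\Ho$, and $\af$ kills $W^\perp$. If $\ssf=\sof(W)$, then $\af=\sof(W)$, which is the generic answer in (b). Proposition~\ref{pr_s} leaves two other possibilities.
\smallskip

\emph{Step 2: $\ssf=\suf(W,I)$.} Then $t=0$, $\rk Q=2$ and $\cf+\lf\subset\uf(W,I)$. After rotating the basis of $\RR^3$ and changing the sign of $I$ if needed, $Q_1=0$ and $I\xi_2=\xi_3$. Since $I$ commutes with $\Lambda(\Ho)$, we get $Q_3=IQ_2$. Transposing gives $IQ_2=-Q_2I$. So every $Q_u$ anticommutes with $I$, while every $\mu_u=Q_u-\kappa J_u$ commutes with $I$. In particular $\kappa\ne0$, and $J_1$ commutes with $I$.

The orthogonal complex structures in $\DD$ are the $J_v$ with $|v|=1$ and, in the special setting, the central elements $\pm J_0$. The latter cannot anticommute with $Q_2\ne0$, so $I\vert_\Ho=\pm J_1$. Then $\mu_2$ and $\mu_3$ both commute and anticommute with $I$, so they vanish. This is case (1) with $e=e_1$.

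Conversely, in case (1) we have $\cf+\lf\subset\uf(W,\varphi_e)$, so $\ssf=\suf(W,\varphi_e)$. The operator $\Lambda_{\xi_e}=-\kappa J_e$ has nonzero complex trace, so $\af=\uf(2n+1)$.
\smallskip

\emph{Step 3: $\ssf=\g_2$.} This algebra is its own normalizer. By Lemma~\ref{le_g2}, the case occurs if and only if $n=1$, $\Uc=\Ve$ and $\Lambda(\mm)\subset\g_2^\rho$ for some $\rho$, and then $\af=\g_2^\rho$. Write $Q_u=J_{Pu}+\langle c,u\rangle J_0$, with $c=0$ in the general setting. Since $J_0\in\spf(1)$, the inclusion $\Lambda(\Ve)\subset\g_2^\rho$ means that
$$P=\kappa\,\id+\tfrac t2\rho.$$
The inclusion $\Lambda(\Ho)\subset\g_2^\rho$ means that $\sum_rJ_{\rho e_r}J_{Pe_r}+J_{\rho c}J_0=0$. Equivalently, $c=0$ and the matrix $\rho^TP=\kappa\rho^T+\frac t2\id$ is symmetric and traceless.

If $\kappa=0$ or $\rho=\id$, these conditions give $P=0$, which is excluded. So $\kappa\neq0$ and $\rho$ is a symmetric rotation other than the identity, that is, $\rho u=2\langle e,u\rangle e-u$. The trace condition becomes $t=\frac23\kappa$, and then $Pu=\frac23\kappa(u+\langle e,u\rangle e)$. The solutions are therefore exactly those of case (2).
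\smallskip

\emph{Step 4: the exceptions of Theorem~\ref{th_metric}.} In (ii) we have $\af=\uf(3)$, so we would be in case (1), say with $e=e_1$. There $\Lambda_{\xi_2}=0$, so $R(\xi_2\wedge X)=-\delta\Lambda_{J_2X}$, with $\delta\ne0$ in the special setting. Lemma~\ref{le_ideal} gives $\hol(\nabla)=\af$, so (ii) does not occur.

In (i), Eq.~\eqref{eq_skew} holds if and only if $t=0$, $q$ is imaginary, and
$$
2\delta\langle q,u\rangle q-\delta u=2\sqrt{\alpha\delta}\,\langle e,u\rangle q-\kappa u\qquad\text{for all }u.
$$
Taking $u\perp q$ gives $\kappa=\delta$, that is, $\alpha=\delta$. The equation then says that $Q_u=2\kappa\langle q,u\rangle J_q$. This is case (3), with $q$ in the role of $e$. In all the other cases the holonomy algebra is $\af$.
\end{proof}

The table collects the result for a 3-Sasakian manifold. The last column describes the set of admissible connections with skew-torsion having the given holonomy. The numbers in parentheses refer to the special setting.
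\medskip

\begin{center}
\small
\begin{tabular}{c||c|c}
$\hol(\nabla)$&$\dim\hol(\nabla)$&connections\\\hline\hline
$\hh\oplus\suf(2)$&$\dim\hh+3$&$\nabla^{\mathcal S}$ and $\nabla^c$\\\hline
$\hh\oplus\suf(2)\oplus\sof(3)$&$\dim\hh+6$&the rest of the line through them\\\hline
$\uf(2n+1)$&$4n^2+4n+1$&$\RR P^2$\\\hline
$\sof(4n+1)$&$8n^2+2n$&dimension 5 (6)\\\hline
$\sof(4n+2)$&$8n^2+6n+1$&dimension 8 (10)\\\hline
$\sof(4n+3)$&$8n^2+10n+3$&dimension 10 (13)\\\hline\hline
$\g_2$&14&$\RR P^2$, for $n=1$\\\hline
$0$&0&$\RR P^2$, for $n=1$ and constant curvature\\\hline\hline
\end{tabular}
\end{center}
\medskip

Since $\dim\hh+3\le2n^2+n+3<4n^2+4n+1$, we obtain the characterization announced in the Introduction.

\begin{corollary}
On a connected 3-Sasakian manifold of dimension at least 7, every non-flat admissible connection with skew-torsion satisfies $\dim\hol(\nabla)\ge\dim\hh+3$, with equality exactly for $\nabla^{\mathcal S}$ and $\nabla^c$. In the homogeneous case this applies to all the non-flat invariant connections with skew-torsion, and flat ones exist only on $\mathbb S^7$ and $\RR P^7$.
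\end{corollary}

\begin{remark}
If $M$ is simply connected, the holonomy group is the connected subgroup of $\SO(\mm)$ with the Lie algebra found above. For $\nabla^{\mathcal S}$ and $\nabla^c$ on $\mathbb S^{4n+3}$, this is $(\Sp(n)\times\SU(2))/\{\pm1\}$. So the isomorphism with $H\times\SU(2)$ in the Introduction of \cite{D} should be read as a local one.
\end{remark}

\end{document}
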